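# Which perturbations to KT have a smooth completion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which perturbations of the Klebanov–Tseytlin background at order $r^{-4}$ extend to smooth, source-free, Poincaré invariant solutions of type IIB supergravity. With no assumption on the symmetry or topology of the internal space, we prove that the squashing parameter is non-negative and vanishes only for the Klebanov–Strassler solution. On the deformed conifold, again without symmetry, every other smooth solution is U-dual to a pure fivebrane background. This fixes the running of the dilaton in terms of the squashing. Finally we prove that infinitely many such non-supersymmetric solutions exist.

## 1 Introduction

Gauge/gravity duality turns the search for vacua of a gauge theory into a boundary value problem. For the cascading $SU(N+M)\times SU(N)$ theory the boundary data are those of the singular Klebanov–Tseytlin (KT) background [1]. The Klebanov–Strassler (KS) solution [2] is a smooth supersymmetric filling of these data.

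Pal [3], building on [4, 5], studied linearized perturbations of KT in which the unwarped metric and the dilaton become

$$g=dr^2+\frac{r^2}{9}\Big(1+\frac{S}{r^4}\Big)g_5^2+\frac{r^2}{6}\sum_{i=1}^4g_i^2,\qquad \Phi=\frac{\varphi-3S\log r}{r^4}.\tag{1}$$

The warp factor and the NS flux change along with them. The constants of [3] enter only through $\varphi$ and $S=\frac{16}{81}h_2\mathcal S$. The main claim there is that supersymmetry is broken exactly when $S\neq0$.

It was later shown that the vacuum energy is proportional to $S$, and that the branch $S=0$, $\varphi\ne0$ also breaks supersymmetry [6]. The known exact solution on that branch is singular [7]. Smeared anti-D3 branes produce $S>0$, with singular fluxes [8].

The closest work is that of Lüst [9]. Within the $SU(2)\times SU(2)\times\mathbb Z_2$ ansatz he found numerically a ladder of smooth non-supersymmetric solutions. He explained it heuristically by an oscillating mode of the throat solution of Gubser, Tseytlin and Volkov [10].

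We call a solution *regular* if it is smooth, source-free and asymptotic to KT in the sense of (9) below. Let $\mathcal M$ be its internal space and $h$ its warp factor. We establish the following points.

**Theorem 1.** *Every regular solution has $S\ge0$. If $S=0$, it is the KS solution.*

Thus neither $S<0$ nor $S=0$, $\varphi\neq0$ has a smooth completion, whatever the topology and however much symmetry is broken in the interior.

**Theorem 2.** *Suppose that the restriction $H^3(\mathcal M,\mathbb R)\to H^3(T^{1,1},\mathbb R)$ is injective, as it is for the deformed conifold. Then every regular solution obeys*

$$C_0=0,\qquad H_3=e^{2\Phi}*F_3,\qquad \sinh\Phi=-\frac{S}{54}\,h .\tag{2}$$

*For $S>0$ it is U-dual to a background with fivebrane flux only. In (1) this forces $\varphi=-\frac34S$.*

**Theorem 3.** *For every sufficiently large integer $n$ there is a regular solution on the deformed conifold with $S>0$ and no Killing spinor. Its metric and dilaton approach (1), up to $U(1)$-breaking terms of order $r^{-3+\epsilon}$ like those of KS. Its dilaton at the tip is $-\pi n+\mathrm{const}+o(1)$.*

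To our knowledge Theorems 1 and 2 are new even within the symmetric ansatz, and Theorem 3 is the first proof that an infinite ladder exists. Its matching mechanism is the one proposed in [9]. What we add is the reduction to fivebranes, the construction of the pieces being matched, and the non-degeneracy of the matching.

Section 2 sets up the equations, section 3 contains the proofs, and section 4 concludes.

## 2 Ansatz and the equations

We scale $g_s$ out of the fields and set $g_sM\alpha'=4$. The Einstein frame ansatz is

$$ds^2=h^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+h^{1/2}g,\qquad \tilde F_5=(1+\star_{10})\,d\alpha\wedge\mathrm{vol}_4 ,$$

where $g$ is any metric on $\mathcal M$. Put

$$\tau=C_0+ie^{-\Phi},\qquad \Psi_\pm=h^{-1}\pm\alpha,\qquad G=F_3-\tau H_3=G_++G_-,\qquad *G_\pm=\pm iG_\pm .$$

Products of $p$-forms are bilinear and include $1/p!$. The field equations [11] are

$$\Delta\Psi_\pm=h|d\Psi_\pm|^2+h^{-2}e^{\Phi}|G_\pm|^2,\tag{3}$$

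$$R_{mn}=\tfrac12e^{2\Phi}\partial_{(m}\tau\,\partial_{n)}\bar\tau+\tfrac12h^2\partial_{(m}\Psi_+\partial_{n)}\Psi_-+h^{-1}e^\Phi\,\mathrm{Re}\big(\iota_{(m}G_+\cdot\iota_{n)}\bar G_-\big),\tag{4}$$

$$\Delta\tau+ie^\Phi\,d\tau\cdot d\tau=-ih^{-1}G_+\cdot G_-,\tag{5}$$

$$dF_3=dH_3=dX_3=dY_3=0,\qquad X_3-\tau Y_3:=\Psi_-G_+-\Psi_+G_- ,\tag{6}$$

with $X_3,Y_3$ real. The last term of (4) is traceless.

We may shift $\alpha$ by a constant. We may also rescale $x^\mu$, which sends $(g,h,\alpha)$ to $(a^2g,a^{-4}h,a^4\alpha)$. A third symmetry fixes $g$ and $\tau$ and acts by

$$\Psi_\pm\to\frac{\Psi_\pm}{1\pm k\Psi_\pm},\qquad G_\pm\to(1\mp k\Psi_\mp)\,G_\pm ,\tag{7}$$

provided both denominators are positive. Indeed, (3) is preserved by the chain rule. The tensors $h^2d\Psi_+\otimes d\Psi_-$ and $h^{-1}G_+\otimes G_-$ and the forms $X_3,Y_3$ are invariant, and $(F_3,H_3)\to(F_3-kX_3,H_3-kY_3)$. This transformation contains the U-duality rotation of Maldacena and Martelli [12].

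**Asymptotics.** Let $g_0$ be the conifold metric and $\omega=g_1\wedge g_2+g_3\wedge g_4$, with the one-forms $g_i$ of [2, 3]. The KT fields are

$$F_0=g_5\wedge\omega,\quad H_0=*F_0=3\frac{dr}{r}\wedge\omega,\quad G_0=F_0-iH_0,\quad h_0=\frac{162}{r^4}\Big(\log\frac r{r_0}+\frac14\Big),\tag{8}$$

and $|F_0|^2=648/r^6$. In (1) we have set $r_0=1$.

A solution is *regular* if all fields are smooth, $h>0$, and $\mathcal M$ is a connected spin manifold consisting of a compact piece and one end $(R,\infty)\times T^{1,1}$. On the end we require, for some $0<\delta<1$ and $\lambda\in\mathbb C$,

$$\begin{gathered}g-g_0,\ \ \tau-i,\ \ \Psi_--\mathrm{const}=O(r^{-2-\delta}),\qquad h/h_0-1=O(r^{-\delta}),\\ G_+-G_0,\ \ h^{-1}G_--\lambda\bar G_0=O(r^{-3-\delta}),\end{gathered}\tag{9}$$

with the corresponding bounds on derivatives. These conditions hold for KS and for the perturbations of [3], and the error terms need have no symmetry. They exclude gaugino masses and the $r^{-2}$ mode of the baryonic branch.

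By (4) the scalar curvature is $O(r^{-6-2\delta})$, so the ADM mass of $g$ exists. With $\gamma=g-g_0$ we define $S$ in general by

$$m=\lim_{r\to\infty}\oint\big(\nabla^j\gamma_{rj}-\partial_r\mathrm{tr}\,\gamma\big)=3S\,\mathrm{Vol}(T^{1,1}).$$

This agrees with (1).

The constant $\lambda$ is determined by $S$. If $Z$ is a conformal Killing field of $g_0$ with constant divergence, then

$$\lim\oint\big(\mathrm{Ric}-\tfrac12Rg\big)(Z,\partial_r)=-\tfrac13\,m\,\mathrm{div}Z .$$

To see this, cut $\gamma$ off on an annulus and integrate the Bianchi identity, as in [13]. This uses only that $g_0$ is Ricci flat, and the quadratic terms contribute $O(r^{-2\delta})$. By (4) and (9), the leading orthonormal components are $R_{rr}=-|F_0|^2\,\mathrm{Re}\lambda$ and $R_{r5}=-|F_0|^2\,\mathrm{Im}\lambda$. Taking $Z=r\partial_r$ and $Z=\partial_\psi$ gives

$$\lambda=S/108 .\tag{10}$$

**Fivebranes.** Suppose $\alpha=C_0=H_3=0$ and $h=e^{-\Phi}$. In terms of $\hat g=e^{-\Phi}g$ the equations become those of the NS sector, with dilaton $-\Phi$ and closed three-form $F_3$:

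$$\hat R_{mn}-2\hat\nabla_m\hat\nabla_n\Phi=\tfrac12\iota_mF_3\cdot\iota_nF_3,\qquad d(e^{2\Phi}*F_3)=0,\qquad \hat\Delta e^{2\Phi}=e^{2\Phi}|F_3|^2_{\hat g}.\tag{11}$$

If $\Phi<0$, then (7) with $k=-1$ gives a new solution with the same $g,\Phi,F_3$ and

$$h=-2\sinh\Phi,\qquad \alpha=(e^{-2\Phi}-1)^{-1},\qquad H_3=e^{2\Phi}*F_3 .\tag{12}$$

For Theorem 3 we solve (11) with

$$\hat g=dt^2+C^2g_5^2+D^2(g_3^2+g_4^2)+E^2(g_1^2+g_2^2),$$
$$F_3=2g_5\wedge g_3\wedge g_4+d\big[(1-w)(g_1\wedge g_3+g_2\wedge g_4)\big].$$

Define $c=\log C$, $s=\log DE$, $y=\log(D/E)$ and

$$U=e^{2c-s},\qquad\kappa=e^{-2c-s},\qquad J=(1+w^2)\cosh2y-2w\sinh 2y .$$

For $q=(c,s,y,w)$ use the metric $|q'|^2=c'^2+s'^2+y'^2+e^{-2s}w'^2$. Put $\sigma=2\Phi+c+2s$ and $\xi=\sigma'$. Then (11) reads

$$\nabla_tq'+\xi q'=-\tfrac12\mathrm{grad}V,\qquad \xi^2=|q'|^2+V,\qquad \xi'=-|q'|^2,\tag{13}$$

$$V=e^{-s}\big[4\cosh y-U-U^{-1}\sinh^2y-\kappa J\big].$$

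Here $V$ is the scalar curvature of a slice of constant $t$, minus half the squared norm of the flux along it. With $\xi>0$, (13) is an analytic flow on an eight-dimensional phase space. It commutes with the reflection $(y,w)\to(-y,-w)$, and we call $y,w$ the *odd* fields.

We also use the time $d\eta=e^{-s/2}dt$, denoted by a dot. With $\Xi=e^{s/2}\xi$ and $L=\partial_\eta^2+(\Xi-\frac12\dot s)\partial_\eta$,

$$\begin{aligned}Lc&=U-U^{-1}\sinh^2y-\kappa J,\\ Ls&=2\cosh y-U-\kappa J-U\kappa\dot w^2,\\ Ly&=(U^{-1}\cosh y-2)\sinh y+\tfrac12\kappa\,\partial_yJ,\\ Lw-2\dot s\dot w&=U^{-1}(w\cosh2y-\sinh2y),\\ \Xi^2&=\dot c^2+\dot s^2+\dot y^2+U\kappa\dot w^2+e^sV .\end{aligned}\tag{14}$$

In the variables $(U,\kappa,y,w,\dot c,\dot s,\dot y,\dot w)$ this flow extends analytically to $\kappa=0$.

## 3 Solutions

### 3.1 KS: proof of Theorem 1

We adapt the conformal method used for black hole uniqueness [14]. Shift $\alpha$ so that $\Psi_-\to0$ at infinity. By (3) and the maximum principle, $\Psi_-\le0$. Hence $\Omega=h\Psi_+/2\ge1$. Put

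$$\mathbf a=\Big(\frac h2-\frac1{\Psi_+}\Big)d\Psi_+,\qquad \mathbf b=\frac h2\,d\Psi_- .$$

Then $d\log\Omega=-\mathbf a-\mathbf b$, and (3) gives

$$\Delta\log\Omega=\tfrac12h^2d\Psi_+\cdot d\Psi_--|\mathbf a|^2-|\mathbf b|^2-\frac{e^\Phi}{2h}\Big(|G_-|^2+\frac{|\Psi_-|}{\Psi_+}|G_+|^2\Big).$$

The first term is exactly the indefinite term in the trace of (4). The scalar curvature of $\tilde g=\Omega^{1/5}g$ therefore satisfies

$$\begin{aligned}\Omega^{1/5}\tilde R&=R-\Delta\log\Omega-\tfrac15|d\log\Omega|^2\\&=\tfrac12e^{2\Phi}|d\tau|^2+|\mathbf a|^2+|\mathbf b|^2-\tfrac15|\mathbf a+\mathbf b|^2+\frac{e^\Phi}{2h}\Big(|G_-|^2+\frac{|\Psi_-|}{\Psi_+}|G_+|^2\Big)\ge0 .\end{aligned}\tag{15}$$

Since $\Omega-1=-h\Psi_-/2=O(r^{-6})$, the metrics $g$ and $\tilde g$ have the same mass.

Now apply Witten's argument [15]. The conifold has a unit parallel spinor $\varepsilon_0$. As $T^{1,1}$ is simply connected, $\varepsilon_0$ can be transplanted to the end of $\mathcal M$, where $\tilde\nabla\varepsilon_0=O(r^{-3-\delta})$ is square integrable. The Lichnerowicz formula with $\tilde R\ge0$ and Hardy's inequality give a harmonic spinor $\varepsilon$ asymptotic to $\varepsilon_0$. The usual evaluation of the boundary term uses only that $\varepsilon_0$ is parallel for $g_0$, and it yields

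$$m=\int_{\mathcal M}\big(4|\tilde\nabla\varepsilon|^2+\tilde R|\varepsilon|^2\big)\ge0 .$$

Suppose $m=0$. Then $\varepsilon$ is parallel and $\tilde R=0$. By (15), $\tau=i$, $\Psi_-=0$ and $G_-=0$. So $g=\tilde g$ is Calabi–Yau.

Conlon and Hein [16, Theorem C] proved that a complete Calabi–Yau threefold asymptotic to the conifold at a polynomial rate is the deformed or the resolved conifold, with its standard metric. The resolved conifold has $H^3=0$, whereas $F_3$ has a non-zero period. So $\mathcal M$ is the deformed conifold.

The difference $\mathcal D$ between $G$ and the KS flux of the same period is exact, imaginary self-dual and $O(r^{-3})$. Stokes' theorem and the Poincaré inequality for exact forms on $T^{1,1}$ give

$$\int_{r\le R}|\mathcal D|^2\le \mathrm{const}\cdot R\oint_{r=R}|\mathcal D|^2 .$$

The right side is bounded, so $\mathcal D\in L^2$. The right side then tends to zero along a sequence of radii, so $\mathcal D=0$. Finally $-\Delta h=\frac12|G|^2$ has a unique decaying solution. ∎

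### 3.2 Rotated fivebranes: proof of Theorem 2

The argument resembles the staticity theorems for black holes [17]. The case $S=0$ follows from Theorem 1. Otherwise rescale so that $S=27$, which makes $\lambda=\frac14$ by (10). Shift $\alpha$ so that $\Psi_-\to\frac12$. Then (6) and (9) give

$$X_3=O(r^{-3-\delta}),\qquad Y_3=H_0+O(r^{-3-\delta}).$$

The maximum principle gives $\Psi_-\le\frac12$, and hence $\Psi_+>-\frac12$. So (7) with $k=1$ is regular on all of $\mathcal M$. We apply it and keep the same letters for the new fields. They satisfy

$$h\to1,\qquad\alpha=O(r^{-2-\delta}),\qquad H_3,\ X_3=O(r^{-3-\delta}).$$

The periods of $H_3$ and $X_3$ on the end vanish. By the topological hypothesis, both forms are exact on $\mathcal M$.

Write $-1/\tau=\chi+ie^{-\tilde\Phi}$ and $N_3=H_3+\chi F_3$. Equations (3), (5) and (6), the last two in the S-dual frame, give

$$\nabla\cdot(h^2d\alpha)=H_3\cdot*F_3,\qquad \nabla\cdot(e^{2\tilde\Phi}d\chi)=h^{-1}e^{\tilde\Phi}N_3\cdot F_3,$$
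$$X_3=-h^{-1}e^{\tilde\Phi}*N_3-\alpha F_3 .$$

Combining them,

$$h^2|d\alpha|^2+e^{2\tilde\Phi}|d\chi|^2+h^{-1}e^{\tilde\Phi}|N_3|^2=\nabla\cdot\big(h^2\alpha\,d\alpha+e^{2\tilde\Phi}\chi\,d\chi\big)+H_3\cdot*X_3 .$$

Integrate over $r\le R$. The divergence contributes $O(R^{-2\delta})$. The last term gives $-\int H_3\wedge X_3$, which is a boundary term. It is independent of the potential chosen for $H_3$ on the boundary, because $X_3$ is exact, so it too is $O(R^{-2\delta})$.

Hence $\alpha=\chi=H_3=0$. By (3) and (5), $\Phi+\log h$ is now harmonic. It decays, so it vanishes, and we have a solution of (11).

Undoing (7) gives (12), which is (2) for $S=27$. The relations (2) are invariant under rescaling. Inserting $h\simeq h_0$ gives $\Phi\simeq-3S(\log r+\frac14)/r^4$ for $r_0=1$, so $\varphi=-\frac34S$. ∎

### 3.3 Excited solutions: proof of Theorem 3

The flow has two equilibria that we need.

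**The throat $P$.** This is $q=q'=0$, $\xi=\sqrt2$, the linear dilaton solution of [10]. The modes $e^{\mu t}$ of $c$, $s$, $y-w$ and $y+w$ obey $\mu^2+\sqrt2\mu=4,\,2,\,3,\,-1$ respectively. So

$$\sqrt2\,\mu=-1\pm3,\qquad-1\pm\sqrt5,\qquad-1\pm\sqrt7,\qquad-1\pm i .$$

The unstable manifold $W^u(P)$ has dimension 3, and the stable manifold $W^s(P)$ has dimension 5.

**The cone $Q$.** This is $U=\frac23$, $\kappa=y=w=\dot y=\dot w=0$ and $(\dot c,\dot s,\Xi)=(1,2,5)/\sqrt6$. In powers of $r\sim e^{\eta/\sqrt6}$, the exponents of (14) are

$$2,\,-4,\,-4,\,-6\ \ (\text{even}),\qquad\qquad 3,\,-1,\,-3,\,-3\ \ (\text{odd}).$$

The mode $r^{-1}$ is the gaugino mass. The six-dimensional stable manifold $W^s(Q)$ contains a five-dimensional strong stable manifold $W^{ss}(Q)$, on which orbits approach $Q$ as $O(r^{-3+\epsilon})$.

We shall join a smooth tip to $W^{ss}(Q)$ by orbits that spend a long time near $P$.

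**Lemma 1 (tip to throat).** *There is a three-parameter family of solutions that are smooth at the zero section of $T^*S^3$. It meets $W^s(P)$ transversally along an orbit $\Gamma_1$, on which*

$$y+w=\mathrm{Re}\big(\zeta_1e^{(-1+i)t/\sqrt2}\big)+o(e^{-t/\sqrt2}),\qquad\zeta_1\ne0 .$$

The orbit $\Gamma_1$ appears numerically in [10, 18].

*Proof.* Put $\theta=t\partial_t$ and

$$C=ae^{t^2x_1},\quad D=\sqrt2\,ae^{t^2x_2},\quad E=\tfrac t{\sqrt2}e^{t^2x_3},\quad w=1-t^2x_4,\quad2\Phi=\mathrm{const}+t^2x_5 .$$

Consider the equations for $q$ together with the dilaton equation in (11). Up to $t^2$ times analytic functions of $(t^2,a,x_i,\theta x_i)$, they give

$$\theta(\theta+3)x_4=0,\qquad\theta(\theta+5)(x_1-x_2)=\frac{\theta x_4\,(4x_4+\theta x_4)}{2a^2}.$$

They then express $(\theta+2)(\theta+3)x_2$, $(\theta+2)(\theta+3)x_5$ and $(\theta+3)(\theta+4)x_3$, in this order, through the earlier unknowns.

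The system is triangular and has no positive exponents. By the Briot–Bouquet theorem it has a unique solution analytic in $t^2$ for each choice of $a$, $x_4(0)$ and $(x_1-x_2)(0)$, and the dependence on these parameters is analytic.

The quantity $\mathcal C=\xi^2-|q'|^2-V$ obeys $\mathcal C'=-2\xi\mathcal C$ with $\xi\simeq2/t$. Since $\mathcal C=O(t^{-2})$, it vanishes, and (13) holds.

These solutions are smooth at $t=0$. Indeed, $\hat g$ and the two-form in $F_3$ are combinations, with coefficients analytic in $t^2$, of the following smooth tensors on $T^*S^3$:

$$dt^2+\tfrac12t^2(g_1^2+g_2^2),\quad t^2dt^2,\quad g_5^2+2(g_3^2+g_4^2),\quad t^2g_5^2,\quad t^2(g_1\wedge g_3+g_2\wedge g_4).$$

The form $g_5\wedge g_3\wedge g_4$ is pulled back from $S^3$.

Now change coordinates by

$$y=\beta+\tfrac\nu2,\qquad w=e^\varrho\tanh(\beta-\tfrac\nu2),\qquad e^s=e^\varrho/\cosh(\beta-\tfrac\nu2).$$

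To second order in $(c,\nu,\varrho)$,

$$\begin{aligned}|q'|^2&=2\beta'^2+c'^2+\tfrac12\nu'^2+\varrho'^2\cosh^2\beta,\\ V&=2\cosh^2\beta-(2c\cosh\beta-\nu\sinh\beta)^2-\tfrac32\nu^2-2\varrho^2\cosh^4\beta .\end{aligned}\tag{16}$$

So the locus $c=\nu=\varrho=0$ is invariant. It is given by $C=1$, $D^2=1+w$, $E^2=1-w$. On it only $x_3$ and $x_5$ are independent, and their two equations give a smooth solution $\Gamma_1$ with $a=1$. It satisfies

$$\beta''+\xi\beta'+\sinh\beta\cosh\beta=0,\qquad\xi^2=2\beta'^2+2\cosh^2\beta,\qquad\xi'=-2\beta'^2 .$$

By LaSalle's principle $\Gamma_1$ tends to $P$. It is a non-constant orbit of a planar focus, so $\zeta_1\neq0$.

Finally, vary the three parameters. The form multiplying the normal variables in $-V$ is positive definite by (16). Hence the linearized equations make

$$e^\sigma\big(\delta c\,\delta c'+\tfrac12\delta\nu\,\delta\nu'\big)\qquad\text{and}\qquad e^\sigma\cosh^2\beta\;\delta\varrho\,\delta\varrho'$$

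non-decreasing. Both vanish at $t=0$. So $\delta c^2+\frac12\delta\nu^2$ and $\delta\varrho^2$ are non-decreasing.

A variation tangent to $W^s(P)$ decays, and so it has $\delta c=\delta\nu=\delta\varrho=0$. Near the tip,

$$c\simeq\log a,\qquad\varrho\simeq t^2\big(\tfrac12a^2-x_4\big),\qquad2c-\nu\simeq t^2\big(2x_1-2x_2+\tfrac14a^2-x_4\big).$$

Thus all three parameters have zero variation. This proves transversality. ∎

**Lemma 2 (throat to cone).** *There is an orbit $\Gamma_2$ from $P$ to $Q$ with $y=w=0$. Within the even sector, $W^u(P)$ and $W^s(Q)$ meet transversally along it. On $\Gamma_2$,*

$$U^{-1}-U+\kappa-\dot s^2>0 .\tag{17}$$

*Proof.* Put $u=\log U$ and $B=2-U-\kappa$. In the even sector,

$$Lc=U-\kappa,\qquad Ls=B,\qquad Lu=3U-\kappa-2,\qquad L\log\kappa=3\kappa-U-2 .$$

*Shooting.* We argue as one does for Ricci solitons [19]. Consider the orbits that leave $P$ with $s\simeq e^{(\sqrt5-1)t/\sqrt2}$ and $c\simeq be^{\sqrt2t}$, where $b>0$. On them $c\simeq bs^{\gamma_0}$, with $\gamma_0=2/(\sqrt5-1)\in(1,2)$.

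They start in the region $\dot u<0$, $U>\frac23$. The equation for $c$ keeps $c$ and $\dot c$ positive. So in this region $\kappa<U<1$ and $\dot s>2\dot c>0$. Also $V>0$ there, and since $\xi$ decreases, $|q'|$ stays bounded.

At a first zero of $\dot u$ we have $\ddot u=3U-\kappa-2\ge0$, so $U>\frac23$. Equality would give $\dddot u=-\dot\kappa>0$, making $\dot u$ positive just before, which is impossible. Thus an orbit can leave the region only transversally, either through $U=\frac23$ or through $\dot u=0$. The two possibilities define disjoint open sets of $b$.

Small $b$ belongs to the first set, because for $b=0$ we have $c\equiv0$ and $u=-s\to-\infty$. Large $b$ belongs to the second. Indeed, after a shift of $t$, these orbits approach the orbit tangent to the $c$ mode, on which $\dot u>0$ near $P$. Hence some $b$ gives an orbit $\Gamma_2$ that never leaves the region. There is no equilibrium with $s>0$, so $s\to\infty$ and $\kappa\to0$ on it.

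*Convergence.* Use $s$ as the independent variable, with $p=\dot c/\dot s\in(0,\frac12)$ and $v=\dot s^2$. Then $\Xi^2=(1+p^2)v+2+B$ and

$$\frac{dc}{ds}=p,\qquad\frac{dp}{ds}=\frac Nv,\qquad\frac{dv}{ds}=\Theta,\tag{18}$$

$$N=U-\kappa-pB,\qquad\Theta=v+2B-2\Xi\sqrt v .$$

The function $B$ increases and lies in $(0,\frac43)$. At $v=\frac35B$ we have

$$\Theta\le\tfrac{13}5B-2\sqrt{\tfrac35B\big(\tfrac85B+2\big)}<0 .$$

Near $P$ we have $v=O(s^2)$ and $B\simeq2s$. Therefore

$$v<\tfrac35B\quad\text{on }\Gamma_2.\tag{19}$$

So $\eta\to\infty$, and $u$ converges monotonically with bounded derivatives. This forces $\dot u,\ddot u\to0$, and hence $U\to\frac23$ and $p\to\frac12$. The limit of $\Theta$ is positive for $v<\frac23$ and negative for $v>\frac23$. So $v\to\frac23$, and $\Gamma_2$ ends at $Q$.

*Transversality.* We first show that $N\ge0$. Near $P$, $N\simeq(4-2\gamma_0)bs^{\gamma_0}>0$. At a zero of $N$,

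$$\frac{dN}{ds}=4p(1-p)\Big[\kappa-\frac{1-2p}{2-2p}\Big].$$

A maximal interval with $N<0$ would be bounded, since $p<\frac12$ tends to $\frac12$. On it $p$ and $\kappa$ decrease, so the bracket strictly decreases. But the bracket is $\le0$ at the left end and $\ge0$ at the right end. So there is no such interval.

Let $\delta=\partial_b$ at fixed $s$. We have

$$\partial_cN>0,\qquad N\ge0,\qquad\partial_c\Theta=-2(U-\kappa)\big(2-\sqrt v/\Xi\big)<0,\qquad\partial_p\Theta<0 .$$

So the linearization of (18), written for $(\delta c,\delta p,-\delta v)$, has non-negative off-diagonal coefficients. Near $s=0$, $\delta c$ and $\delta p$ are positive. So is $-\delta v$, because $\delta v\to0$ as $s\to0$ and $\partial_v\Theta<0$. All three therefore stay positive, and $\delta u=2\delta c$ increases.

A variation tangent to $W^s(Q)$ would instead have $\delta u\to0$. This holds at fixed $\eta$, and also at fixed $s$, because the variation of $s$ stays bounded and $\dot u\to0$. Hence the intersection is transversal.

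*The inequality.* The function $f=U-\frac12\kappa-\frac23$ tends to $-\frac16$ at $P$ and to $0$ at $Q$. At a positive maximum we would have $Lu>\frac12\kappa$. By (19), $(\dot\kappa/\kappa)^2<4v<\frac{12}5B$. At such a point, therefore,

$$Lf>\frac\kappa2\Big(2U+2-3\kappa-\frac{12}5B\Big)=\frac{\kappa}{10}\,(22U-14-3\kappa)>0 ,$$

which is impossible. So $\kappa\ge2U-\frac43$, and (19) gives $v<2-\frac95U$. The left side of (17) thus exceeds

$$U^{-1}+\tfrac{14}5U-\tfrac{10}3\ \ge\ 2\sqrt{14/5}-\tfrac{10}3\ >\ 0 .\qquad∎$$

**Odd modes on $\Gamma_2$.** These obey

$$Ly=(U^{-1}+2\kappa-2)y-2\kappa w,\qquad Lw-2\dot s\dot w=U^{-1}(w-2y).\tag{20}$$

The four-dimensional solution space has the following subspaces:

- $\mathcal V_1$, of dimension 3, consisting of the solutions that decay at $Q$;
- $\mathcal V_3\subset\mathcal V_1$, of dimension 2, consisting of those that are $O(r^{-3+\epsilon})$;
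- $\mathcal W$, of dimension 3, consisting of those that are $O(e^{-t/\sqrt2})$ as $t\to-\infty$.

An element of $\mathcal W$ has an amplitude $\zeta\in\mathbb C$, defined by $y+w\simeq\mathrm{Re}(\zeta e^{(-1+i)t/\sqrt2})$ as $t\to-\infty$. The elements with $\zeta=0$ are the multiples of the solution $o_+$ with $(y,w)\simeq(1,-1)e^{(\sqrt7-1)t/\sqrt2}$.

**Lemma 3.** *We have $o_+\notin\mathcal V_1$. The amplitude maps $\mathcal V_1\cap\mathcal W$ isomorphically onto $\mathbb C$, and $\mathcal V_1\cap\mathcal W\neq\mathcal V_3$.*

*Proof.* With $\tilde y=e^sy$ and $\tilde w=-w$, (20) becomes

$$(L-2\dot s\partial_\eta)\tilde y=(U^{-1}-U+\kappa-\dot s^2)\tilde y+2e^s\kappa\tilde w,\qquad(L-2\dot s\partial_\eta)\tilde w=U^{-1}(\tilde w+2e^{-s}\tilde y).$$

All coefficients on the right are positive, by (17). For $o_+$, the functions $\tilde y$ and $\tilde w$ start positive and increasing, so they remain so. Hence $o_+\notin\mathcal V_1$. The second claim follows by counting dimensions.

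The Wronskian

$$e^\sigma\big[y_1y_2'-y_2y_1'+e^{-2s}(w_1w_2'-w_2w_1')\big]$$

is conserved and non-degenerate. Evaluating it at $Q$ shows that it vanishes on $\mathcal V_3$. Evaluating it at $P$ shows that it vanishes between $o_+$ and $\mathcal W$. If $\mathcal V_3\subset\mathcal W$, then $\mathcal V_3\oplus\mathbb Ro_+$ would be an isotropic three-space in a four-dimensional symplectic space, which is impossible. ∎

**Gluing.** By Lemmas 2 and 3, $W^u(P)$ meets $W^s(Q)$ transversally along $\Gamma_2$ in the full phase space. Choose points $z_1=\Gamma_1(t_1)$ and $z_2=\Gamma_2(0)$ near $P$. The tip solutions at $t=t_1$ form a three-disc through $z_1$, transverse to $W^s(P)$. A cross-section of $W^s(Q)$ is a five-disc through $z_2$, transverse to $W^u(P)$.

We use the standard solution of Shilnikov's boundary value problem near a hyperbolic equilibrium [20]. For every large $T$ there is an orbit $z_T(t)$, $t_1\le t\le T$, joining the two discs. It depends continuously on $T$, and its ends tend to $z_1$ and $z_2$. Since all eigenvalues at $P$ have $|\mathrm{Re}\,\mu|>\frac12$,

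$$|z_T(t)-P|=O(e_T(t)),\qquad e_T(t)=e^{-t/2}+e^{-(T-t)/2}.$$

Each $z_T$ extends to a solution that is smooth at the tip and tends to $Q$. It remains to remove the $r^{-1}$ mode.

Let $o=(y,w,y',w')$. Near $z_2$, the manifolds $W^s(Q)$ and $W^{ss}(Q)$ have defining functions of definite parity under the reflection. An odd function has the form $\ell(z)\cdot o$ with $\ell$ continuous. So $W^s(Q)$ satisfies one equation $\ell_1\cdot o=0$, and $W^{ss}(Q)$ is cut out of $W^s(Q)$ by one further equation $\ell_2\cdot o=0$. At $z_2$, the kernel of $\ell_1$ is $\mathcal V_1$, and the common kernel is $\mathcal V_3$.

For the same reason, the odd part of $z_T$ solves a linear equation $o'=A(z_T)o$, which reduces to (20) on $\Gamma_2$. Put $\bar o=e^{t/\sqrt2}o$ and $K_T=\sup|\bar o|$.

The matrix $A(P)+1/\sqrt2$ has eigenvalues $\pm i/\sqrt2$ and $\pm\sqrt{7/2}$. The perturbation $A(z_T)-A(P)=O(e_T)$ is integrable uniformly in $T$, and its integral is small away from fixed neighbourhoods of the two ends. Integrate the growing component from the right and the other three from the left. This gives, for some $\zeta_T\in\mathbb C$,

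$$K_T\le\mathrm{const}\,\big(1+|\bar o(T)|\big),\qquad\bar o(t)=\mathrm{Re}\big(\zeta_Te^{it/\sqrt2}\mathbf e\big)+O\big(K_Te_T(t)\big),\tag{21}$$

where $\mathbf e$ is the oscillating eigenvector, normalized by $y+w=1$.

We claim that $K_T$ is bounded. Suppose instead that $K_T\to\infty$ along a sequence. At each fixed $t$, $\bar o(t)$ converges to its value on $\Gamma_1$. As $t$ is arbitrary, (21) gives $\zeta_T/K_T\to0$. A subsequence of $e^{T/\sqrt2}o(T+\cdot)/K_T$ then converges to a non-zero solution of (20). The limit lies in $\mathcal V_1$, because $\ell_1\cdot o(T)=0$. By (21) it lies in $\mathcal W$ and has zero amplitude. This contradicts Lemma 3.

With $K_T$ bounded, the same comparison gives $\zeta_T\to\zeta_1$. Along any sequence with $e^{iT/\sqrt2}\to e^{i\vartheta}$, the functions $e^{T/\sqrt2}o(T+\cdot)$ converge to the unique element of $\mathcal V_1\cap\mathcal W$ with amplitude $\zeta_1e^{i\vartheta}$. By Lemma 3, $\ell_2$ does not vanish identically on that plane. Hence

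$$e^{T/\sqrt2}\,\ell_2\cdot o(T)=A_0\cos\big(T/\sqrt2+\vartheta_0\big)+o(1),\qquad A_0\neq0 .$$

By continuity the left side has zeros $T_n=\sqrt2\,\pi n+\mathrm{const}+o(1)$ for all large $n$. The corresponding orbits lie in $W^{ss}(Q)$.

**The ten-dimensional solutions.** On these orbits $2\dot\Phi=\Xi-\dot c-2\dot s$ decays exponentially, so we may set $\Phi(\infty)=0$. By (11), $e^\sigma\Phi'$ increases from zero. Thus $\Phi<0$, and (12) is a smooth solution of type IIB supergravity.

Define $r$ by $r^2=6e^{\Phi+s}$. The odd fields enter the even equations quadratically. Linearizing the $u$ equation and the constraint in (14) at $Q$, we find, up to $O(r^{-6+\epsilon})$,

$$\kappa=\frac{54}{r^4},\qquad u=\log\frac23+\frac\kappa2,\qquad\Xi-\dot c=\frac4{\sqrt6}.$$

The last relation says that $e^{\Phi/2}dt=dr$ to this order. So $g=e^\Phi\hat g$ is the metric (1) with $S=27$, apart from a traceless term $y=O(r^{-3+\epsilon})$ and smaller corrections.

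The dilaton equation $\Delta\Phi=\frac12e^{2\Phi}|F_3|^2$ then gives

$$\Phi=-\frac{81}{r^4}\Big(\log\frac r{r_0}+\frac14\Big)+O(r^{-8+\epsilon})$$

for some $r_0$. From (12),

$$h\simeq h_0,\qquad\Psi_-=\frac1{1+e^{-\Phi}},\qquad G_\pm=\tfrac12(1\pm e^\Phi)(F_3\mp i*F_3).$$

So (9) holds with $\lambda=\frac14$, in agreement with (10). A rescaling sets $r_0=1$.

In the throat $2\Phi'=\sqrt2+O(e_T)$, and the two outer pieces converge as $n\to\infty$. By dominated convergence the dilaton at the tip is

$$-T_n/\sqrt2+\mathrm{const}+o(1)=-\pi n+\mathrm{const}+o(1).$$

In particular the solutions are distinct.

It remains to exclude Killing spinors. Up to sign conventions, the dilatino variation is

$$\Big[\Gamma^M\partial_M\Phi+\tfrac1{12}\Gamma^{MNP}\big(e^{\Phi/2}F_{MNP}\,\sigma_1+e^{-\Phi/2}H_{MNP}\,\sigma_3\big)\Big]\varepsilon .$$

Let $\mathsf F$ denote Clifford multiplication by $F_3$ in the metric $g$, and let $\Gamma_*$ be the product of the six internal gamma matrices, so that $\Gamma_*^2=-1$. On (12), the bracket is an invertible matrix times

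$$|d\Phi|+\tfrac12e^\Phi\,\Gamma^r\mathsf F\,\mathcal Z,\qquad\mathcal Z=\frac{\sigma_1\pm e^\Phi\Gamma_*\sigma_3}{\sqrt{1-e^{2\Phi}}}.$$

Here $\mathcal Z^2=1$, and $\mathcal Z$ commutes with $\Gamma^r\mathsf F$. Up to $O(r^{-6+\epsilon})$, $\Gamma^r\mathsf F$ is a Hermitian matrix with eigenvalues $0$ and $\pm36/r^3$. On the other hand $|d\Phi|\simeq324\,r^{-5}\log r$. So the operator is invertible at large $r$. A Killing spinor must vanish there, and hence everywhere. ∎

## 4 Conclusion

The linearized analysis allows a plane of perturbations $(S,\varphi)$. Smoothness restricts it to the origin, which is KS, and the half-plane $S>0$. On the deformed conifold only the ray $\varphi=-\frac34S$ can survive, and that ray carries infinitely many exact solutions. The spacings $\sqrt2\pi$ in throat length and $\pi$ in the tip dilaton agree with those reported in [9]. Theorem 2 also shows that any exact solution behind the numerical ladder of [9] obeys (2).

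For linearized antibranes, a conserved boundary term was found in [21] to equal the energy. That term vanishes for every source-free solution with $X_3=0$, so it vanishes for ours, although $S>0$. The equality therefore does not extend to all non-linear solutions.

Theorem 3 covers large $n$ only and does not show that the list is complete. We have not studied stability; the lowest solutions are tachyonic according to the numerics of [9]. Brane sources and the baryonic branch lie outside our hypotheses, and it would be useful to extend Theorem 1 to both.
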